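\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Tam}{\textsc{Tam}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}

\title{The number of intervals in each generalized Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Pr\'eville-Ratelle counted the intervals of the lattices $\Tam(v)$, summed over all grid paths $v$ of a given length. We determine every term of this sum. If $v$ has $k$ north steps, the number of intervals is a sum, without signs, of products of $k$ binomial coefficients, over a family of trees that depends only on $k$. The formula extends to labeled intervals and to the length of the longest chain. A second formula gives the same number as an alternating sum of products of Kreweras determinants. We also prove that this number, unlike the number of elements of $\Tam(v)$, is given neither by transfer matrices of subexponential size nor by a weighted context-free grammar.
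\end{abstract}

\section{Background and main results}

The intervals of the Tamari lattice were counted by Chapoton \cite{Cha}, and those of the $m$-Tamari lattices by Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP}. Both answers are product formulas, as is the character of the symmetric group on labeled intervals \cite{BMCP}. Pr\'eville-Ratelle and Viennot \cite{PRV} placed these lattices in a much larger family. They attached a lattice $\Tam(v)$ to each grid path $v$, called the \emph{canopy}, and the $m$-Tamari lattices arise for $v=(NE^m)^n$. We write $\El(v)$ and $\Int(v)$ for the numbers of elements and of intervals of $\Tam(v)$. Through a bijection with non-separable planar maps, Fang and Pr\'eville-Ratelle \cite{FPR} proved that
\begin{equation}\label{eq:FPR}
\sum_{v\in\{N,E\}^n}\Int(v)=\frac{2\,(3n+3)!}{(n+2)!\,(2n+3)!}.
\end{equation}

Later work refined \eqref{eq:FPR} by fixing the endpoint of $v$ \cite{FH,FFN}, and counted all Tamari intervals by the number of positions where the canopies of their two ends agree \cite{BCP,FFN}. These results still add up many lattices. For a single lattice, closed formulas are known for special paths such as $(NE^m)^n$ and $E^aN^b$, and triangular shapes with two rows are studied in \cite{PLM}. In general one has recursions \cite{CP,FPR}, and a rational generating function for the sizes of principal ideals due to Chau et al.\ \cite{Stable}. To our knowledge, no formula for $\Int(v)$ was known for an arbitrary $v$.

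There are two classical formulas for $\El(v)$. One is a positive sum of products of binomial coefficients, due to Pitman and Stanley \cite{PS}. The other is the determinant of Kreweras \cite{Kre}: if $\lambda_1\ge\dots\ge\lambda_k$ are the abscissas of the north steps of $v$, then
\begin{equation}\label{eq:Kre}
\El(v)=\det\left(\binom{\lambda_j+1}{j-i+1}\right)_{1\le i,j\le k}.
\end{equation}
In this article, we give a counterpart of each for intervals, valid for every canopy.

A \emph{token tree} of size $k$ is a rooted plane tree with $k$ edges whose vertices carry $2k$ identical tokens in total, subject to one rule: the subtree formed by any vertex and its descendants carries at most twice as many tokens as it has edges. We number the vertices $1,\dots,k+1$ in preorder, and we let $r_p$ and $g_p$ be the numbers of children and of tokens of vertex $p$. The set of token trees of size $k$ is denoted by $\calK_k$. For a grid path $Q$, let $\Val(Q)$ be the set of those $p$ such that the $p$-th north step of $Q$ comes right after an east step.

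\begin{thm}\label{thm:pos}
For every grid path $v=E^{a_1}NE^{a_2}N\cdots E^{a_k}NE^{a_{k+1}}$, with $a_p\ge0$, we have
\begin{equation}\label{eq:pos}
\Int(v)=\sum_{\tau\in\calK_k}\ \prod_{p=1}^k\binom{a_p+r_p+1}{g_p}.
\end{equation}
More precisely,
\begin{equation}\label{eq:posx}
\sum_{P\le Q\text{ in }\Tam(v)}\ \prod_{p\in\Val(Q)}x_p
=\sum_{\tau\in\calK_k}\ \prod_{p=1}^k\left(\binom{a_p+r_p}{g_p-1}+x_p\binom{a_p+r_p}{g_p}\right).
\end{equation}
\end{thm}

For instance, the four token trees of size $2$ give
\[
\Int(E^aNE^bN)=\binom{a+3}{4}+\binom{a+2}{2}\binom{b+2}{2}+\binom{a+2}{3}(b+2)+\binom{a+2}{4},
\]
which is $13$ when $a=b=1$. Formula \eqref{eq:posx} yields the representation on labeled intervals for every $v$ (Corollary~\ref{cor:lab}). We will in fact prove a $q$-analogue that also records the longest chain of each interval (Theorem~\ref{thm:q}).

Our second formula treats north and east steps symmetrically. An \emph{arc} of $v=v_1\cdots v_n$ is a pair $(i,j)$ with $i<j$, $v_i=E$ and $v_j=N$. A \emph{matching} is a set of arcs, possibly empty, with distinct endpoints and without crossings. Drawn above $v$, a matching $M$ defines $|M|+1$ \emph{regions}: one just below each arc, and the outer one. The word of the region below $(i,j)$ is obtained from $v_{i+1}\cdots v_{j-1}$ by replacing each outermost arc in it, together with its endpoints and all that it covers, by a star. The word of the outer region is obtained in the same way from $v$. For a region $R$, let $R^N$ (resp.\ $R^E$) be its word with every star read as $N$ (resp.\ $E$).

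\begin{thm}\label{thm:det}
For every grid path $v$, with $\El$ given by the determinant \eqref{eq:Kre}, we have
\[
\Int(v)=\sum_{M\text{ matching of }v}(-1)^{|M|}\prod_{R\text{ region of }M}\El(R^N)\,\El(R^E).
\]
\end{thm}

For $v=ENEN$, this reads $25-6-6-1+1=13$.

One may hope for a formula as simple as those for $\El(v)$. That number has two further simple descriptions. It can be computed by small transfer matrices, since the matrix $(\El(vv'))$ indexed by paths $v,v'$ of length $n$ has rank at most $n+1$. Moreover, the series $L=\sum_v\El(v)\,v$ in non-commuting variables is algebraic, since $L=1+(N+E+ELN)L$. We show that neither property extends to intervals.

\begin{thm}\label{thm:neg}
\begin{enumerate}
\item[(a)] The matrix $(\Int(vv'))$ indexed by paths $v,v'$ of length $n$ has rank at least $\binom{2b}{b}$, where $b=\lfloor n/6\rfloor$.
\item[(b)] The series $\sum_v\Int(v)\,v$ in the non-commuting variables $N,E$ is not algebraic over $\mathbb{C}$.
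\end{enumerate}
\end{thm}

By (a), any identity $\Int(v)=X_1(v_1)\cdots X_{2n}(v_{2n})$ valid for all paths of length $2n$ requires matrices of size at least $2^{n/3-O(\log n)}$, even if these matrices depend on the position and on $n$.

\section{From canopy intervals to pairs of trees}

A \emph{grid path} is a word in the steps $N=(0,1)$ and $E=(1,0)$. The elements of $\Tam(v)$ are the paths that stay weakly above $v$ and have the same endpoints. The \emph{horizontal distance} of a point is the number of east steps that fit between it and $v$. Suppose that a path $P$ enters a point by an east step and leaves it by a north step. Moving this east step to the next point of $P$ with the same horizontal distance produces a path that covers $P$, and these covers generate the order.

We will work with trees, always rooted and plane. In this section and the following ones, the vertices of a tree $T$ representing a lattice element are numbered $0,1,2,\dots$ in preorder. The \emph{word} of $T$ lists its vertices in this order, with $E$ for an internal vertex and $N$ for a leaf. Let $e_T(i)$ be the last vertex of the subtree rooted at $i$, so that this subtree has vertex set $[i,e_T(i)]$. For two trees, or two forests, on the same vertices, we write
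\[
S\le T\quad\text{if}\quad e_S(i)\le e_T(i)\text{ for all }i.
\]
Equivalently, every ancestor of a vertex in $S$ is also its ancestor in $T$.

The contour of $T$ is a Dyck path whose $i$-th up step is at distance $2(e_T(i)-i)+1$ from its matching down step. By \cite[Proposition~5]{BFP}, the order above is therefore the Tamari order. Its covers consist in turning the next sibling of a vertex into the last child of that vertex. The following is then \cite[Theorem~3]{PRV}, with the explicit map described in \cite[Section~2]{FPR}.

\begin{prop}\label{prop:iso}
The trees with word $EvN$ form an interval of the Tamari lattice isomorphic to $\Tam(v)$. The isomorphism sends $T$ to the path whose $p$-th north step lies $d_p$ units to the left of the $p$-th north step of $v$, where $d_p$ is the depth of the lowest common ancestor of the $p$-th and $(p+1)$-th leaves of $T$. The root has depth $0$.
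\end{prop}

Let $\calP(w)$ be the set of pairs $S\le T$ of trees with word $w$, so that $\Int(v)=|\calP(EvN)|$. We now translate two statistics. A leaf is called \emph{final} if it is the last child of its parent.

\begin{lem}\label{lem:val}
Let $v$ be as in Theorem~\ref{thm:pos}, and let $Q\in\Tam(v)$ correspond to $T$. For $p\le k$, we have $p\in\Val(Q)$ if and only if the $p$-th leaf of $T$ is final.
\end{lem}
\begin{proof}
Set $d_0=0$. The $p$-th north step of $Q$ is preceded by a run of $a_p+d_{p-1}-d_p$ east steps. The parent of the $p$-th leaf has depth $a_p+d_{p-1}$. This depth equals $d_p$ exactly when the leaf has a next sibling.
\end{proof}

Let $S\le T$, and let $i$ be a vertex. The range $[e_S(i)+1,e_T(i)]$ is closed under taking descendants in $S$, so it is a disjoint union of consecutive subtrees of $S$. Let $\mu_i$ be their number, and set $\mu(S,T)=\sum_i\mu_i$. Versions of the next lemma appear in \cite{BFP,Stable}. We prove it in our coordinates.

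\begin{lem}\label{lem:height}
The longest chain from $S$ to $T$ has length $\mu(S,T)$.
\end{lem}
\begin{proof}
Let $S'\le T$ cover $S$ through a move at vertex $i$. Only $e_S(i)$ changes, and $\mu_i$ drops by one. For any other vertex $i'$, the number $\mu_{i'}$ counts the vertices of a fixed range that have no ancestor in this range. It cannot increase, and it is unchanged unless the range contains $i$. Hence no chain is longer than $\mu(S,T)$.

If $S\neq T$, take the smallest $i$ with $\mu_i>0$. Its parent $i'$ in $S$ satisfies $e_S(i')=e_T(i')\ge e_T(i)>e_S(i)$, so $i$ has a next sibling. The move at $i$ gives a tree $S'\le T$. By minimality, no range contains $i$, so $\mu(S',T)=\mu(S,T)-1$. We conclude by induction.
\end{proof}

\section{Recursive decomposition}

We now decompose pairs of trees along their leftmost branch. The resulting recurrence can be solved for an arbitrary canopy, because it acts simply on a basis of binomial coefficients.

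\subsection{Cutting the leftmost branch}

Let $(S,T)\in\calP(E^KNu)$ with $K\ge1$. The vertices $0,\dots,K$ form the leftmost branch of both trees. We say that such a vertex $i$ is \emph{tight} if $e_S(i)=e_T(i)$. The root and the leaf $K$ are tight, and the pair is \emph{primitive} if no other vertex of the branch is tight.

At a tight vertex $i$, the subtrees of $S$ and $T$ have the same vertices. We can cut them off and leave a leaf in their place. This is reversible, and $S\le T$ holds if and only if it holds both for the two subtrees and for what remains. Cutting at all tight vertices, we write $(S,T)$ uniquely as a sequence of primitive pairs. From bottom to top, their words are
\[
E^{j_1}Nu_1,\ \dots,\ E^{j_s}Nu_s,\qquad\text{with}\quad j_1+\dots+j_s=K,\quad u=u_1\cdots u_s,
\]
where each $j_l$ is positive and each $u_l$ is empty or ends with $N$. Each range defining $\mu$ lies inside one piece, so $\mu$ is additive. A leaf of $u$ is final in $T$ if and only if it is final in the upper tree of its piece.

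When $u_l$ is empty, both trees of the piece are paths, and primitivity forces $j_l=1$. We call this piece \emph{trivial}. The other pieces are described by the following lemma.

\begin{lem}\label{lem:prim}
Let $j\ge1$ and let $u$ be a word ending with $N$. There is a bijection from the primitive pairs of $\calP(E^jNu)$ to $\calP(E^ju)$ that decreases $\mu$ by $j-1$ and preserves the set of leaves of $u$ that are final in the upper tree. In such a primitive pair, the first leaf of the upper tree is not final.
\end{lem}
\begin{proof}
Take a pair $(S,T)$ in either of $\calP(E^jNu)$ and $\calP(E^ju)$. Keeping only the vertices of $u$ gives two forests $S^\circ\le T^\circ$. Each component of $T^\circ$ is a union of components of $S^\circ$. For $0\le i<j$, let $\alpha_i$ (resp.\ $\beta_i$) be the number of components of $S^\circ$ that lie below $i$ in $S$ (resp.\ in $T$). Both sequences are weakly decreasing, and $\alpha_0=\beta_0\ge1$ is the number of all components. The two forests and the two sequences determine the pair. The remaining order conditions are $\alpha_i\le\beta_i$, and we have $\mu_i=\beta_i-\alpha_i$.

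For primitive pairs with word $E^jNu$, the conditions are
\[
0\le\alpha_i<\beta_i\qquad(1\le i<j).
\]
In particular $\beta_{j-1}\ge1$, so the first leaf of $T$ is not final. For pairs with word $E^ju$, the vertex $j-1$ must have a child in $u$, and the conditions are
\[
1\le\alpha_i\le\beta_i\qquad(1\le i<j).
\]
The bijection deletes the first leaf and adds $1$ to $\alpha_1,\dots,\alpha_{j-1}$. Nothing else changes in $T$, and the claims follow.
\end{proof}

Fix $v$ as in Theorem~\ref{thm:pos}, and view $vN$ as a sequence of $k+1$ blocks $E^{a_p}N$. For a non-empty interval $J$ of $\{1,\dots,k+1\}$, let $u_J$ be the concatenation of the blocks indexed by $J$. For $j\ge1$, we define
\[
f_J(j)=\sum_{(S,T)\in\calP(E^ju_J)}q^{\mu(S,T)}\prod_{l}x_l,
\qquad
F_J(z)=\sum_{j\ge1}q^{j-1}f_J(j)\,z^j,
\]
where the product is over those $l\in J$ such that the leaf of block $l$ is final in $T$.

\begin{prop}\label{prop:rec}
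Let $p$ be the smallest element of $J$. Then
\begin{equation}\label{eq:rec}
f_J(j)=[z^{a_p+j}]\left(1+\frac{x_pz}{1-z}\right)\sum_{r\ge0}\ \sum_{J_1,\dots,J_r}\ \prod_{l=1}^r\frac{F_{J_l}(z)}{1-z},
\end{equation}
where the inner sum is over all ways to cut $J\setminus\{p\}$ into $r$ consecutive non-empty intervals.
\end{prop}
\begin{proof}
We apply the decomposition with $K=a_p+j$, and let $z$ mark the edges of the leftmost branch. A trivial piece has weight $z$. By Lemma~\ref{lem:prim}, a non-trivial piece containing the blocks of $J_l$ has generating function $F_{J_l}(z)$, and it may be followed by any number of trivial pieces. The first leaf of $T$ is final exactly when the sequence starts with a trivial piece, which gives the first factor.
\end{proof}

When $q=x_p=1$ and all $a_p$ equal $m$, this recurrence amounts to the quadratic equation that Burcroff, Lee and Mou \cite{BLM} obtained for their $m$-leafy trees.

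\subsection{From the recurrence to token trees}

For $n\ge0$, we define $[y_0,\dots,y_m]_n$ by
\begin{equation}\label{eq:bracket}
\sum_{n\ge0}[y_0,\dots,y_m]_n\,z^n=\frac{z^m}{(1-y_0z)\cdots(1-y_mz)},
\end{equation}
and we let the bracket of the empty list be $0$. This is the complete symmetric polynomial of degree $n-m$, or equivalently the divided difference of $y^n$ at $y_0,\dots,y_m$. The Leibniz rule for divided differences reads
\begin{equation}\label{eq:leib}
[y_0,\dots,y_b]_{n+n'}=\sum_{m=0}^b[y_0,\dots,y_m]_n\,[y_m,\dots,y_b]_{n'}.
\end{equation}
When all $y_i$ equal $1$, the bracket \eqref{eq:bracket} is $\binom nm$ and \eqref{eq:leib} is Vandermonde's identity. This case suffices for Theorem~\ref{thm:pos}.

Consider a tree with tokens. The \emph{deficit} $m_p$ of a vertex $p$ is twice the number of edges of its subtree minus the number of tokens in this subtree. We call the tree \emph{admissible} if all deficits are non-negative. Token trees are thus the admissible trees whose root has deficit $0$. We have
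\begin{equation}\label{eq:b}
g_p+m_p=b_p,\qquad\text{where}\quad b_p=2r_p+\sum_{c\text{ child of }p}m_c.
\end{equation}

Working from the leaves up, we attach to each vertex $p$ of an admissible tree a list $Y_p=(y_0,\dots,y_{b_p})$ of powers of $q$. For each child $c$ in turn, we take the first $m_c+1$ entries of $Y_c$ and multiply them by $q$. We then append $r_p+1$ entries equal to $1$. The \emph{weight} of $p$ is
\[
\omega_p=q^{b_p-2r_p}\Bigl([y_{m_p},\dots,y_{b_p-1}]_{a_p+r_p}+x_p\,[y_{m_p},\dots,y_{b_p}]_{a_p+r_p}\Bigr).
\]

\begin{thm}\label{thm:q}
Let $v$ be as in Theorem~\ref{thm:pos}, and let $\mathrm{ht}(P,Q)$ be the length of the longest chain from $P$ to $Q$. Then
\[
\sum_{P\le Q\text{ in }\Tam(v)}q^{\mathrm{ht}(P,Q)}\prod_{p\in\Val(Q)}x_p=\sum_{\tau\in\calK_k}\ \prod_{p=1}^k\omega_p .
\]
\end{thm}
\begin{proof}
We prove by induction on $|J|$ that
\begin{equation}\label{eq:ind}
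f_J(j)=\sum_\tau\omega(\tau)\,[y_0,\dots,y_m]_{j-1}.
\end{equation}
Here $\tau$ runs over the admissible trees whose vertices are numbered by $J$ in preorder, and $\omega(\tau)$ is the product of the weights of all vertices. The integer $m$ is the deficit of the root, and $y_0,\dots,y_m$ are the first entries of its list.

If \eqref{eq:ind} holds for $J_l$, then \eqref{eq:bracket} gives
\[
F_{J_l}(z)=\sum_\tau\omega(\tau)\,\frac{q^mz^{m+1}}{(1-qy_0z)\cdots(1-qy_mz)}.
\]
We substitute this into \eqref{eq:rec}. A term of the expansion is a choice of admissible trees $\tau_1,\dots,\tau_r$ on $J_1,\dots,J_r$, which we attach to a new root $p$. The number $b=b_p$ and the list $Y_p=(y_0,\dots,y_b)$ depend only on this choice. The term equals $\omega(\tau_1)\cdots\omega(\tau_r)\,q^{b-2r}$ times
\begin{multline*}
[z^{a_p+j}]\left(1+\frac{x_pz}{1-z}\right)\frac{z^{b-r}}{(1-y_0z)\cdots(1-y_{b-1}z)}\\
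=[y_0,\dots,y_{b-1}]_{a_p+r+j-1}+x_p\,[y_0,\dots,y_b]_{a_p+r+j-1},
\end{multline*}
where we used $y_b=1$. This also holds for $r=b=0$, because $a_p+j\ge1$, which covers the base case. By \eqref{eq:leib}, the right-hand side is
\[
\sum_{m=0}^b[y_0,\dots,y_m]_{j-1}\Bigl([y_m,\dots,y_{b-1}]_{a_p+r}+x_p\,[y_m,\dots,y_b]_{a_p+r}\Bigr).
\]
By \eqref{eq:b}, choosing $m\in[0,b]$ is the same as placing $b-m$ tokens on the root so that the tree is admissible. This proves \eqref{eq:ind}.

We now take $J=\{1,\dots,k+1\}$ and $j=1$. Only the trees with $m=0$ contribute to \eqref{eq:ind}. The vertex $k+1$ is a leaf of $\tau$ and has weight $x_{k+1}$, and the last leaf of $T$ is always final. After dividing by $x_{k+1}$, we conclude with Proposition~\ref{prop:iso} and Lemmas~\ref{lem:val} and~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
For $q=1$, the two brackets in $\omega_p$ are $\binom{a_p+r_p}{g_p-1}$ and $\binom{a_p+r_p}{g_p}$, which gives \eqref{eq:posx}. Setting $x_p=1$ gives \eqref{eq:pos}.
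\end{proof}

For $v=ENEN$ and $x_p=1$, Theorem~\ref{thm:q} gives $1+(2+q)(2+q^2)+3q=5+5q+2q^2+q^3$, as expected for a pentagon.

\begin{rmk}
Up to the convention at the root, adding $2$ to all deficits turns token trees into the description trees of type $(2,2)$ of Cori and Schaeffer \cite{CS}. These encode rooted non-separable cubic planar maps. The sum \eqref{eq:pos} thus has $\frac{2^k(3k)!}{(k+1)!(2k+1)!}=1,4,24,176,\dots$ terms, however long the runs of $v$ are. We do not use this fact.
\end{rmk}

\subsection{Consequences}

As in \cite{BMCP}, a \emph{labeled interval} is an interval $[P,Q]$ in which the north steps of $Q$ receive the labels $1,\dots,k$, increasing along each run of north steps. The group $\mathfrak S_k$ acts by permuting the labels and sorting each run.

\begin{cor}\label{cor:lab}
For every $v$ with $k\ge1$ north steps, the Frobenius characteristic of this action is
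\[
\sum_{D\subseteq\{1,\dots,k\}}h_{\alpha(D)}\sum_{\tau\in\calK_k}\ \prod_{p\in D}\binom{a_p+r_p}{g_p}\prod_{p\le k,\ p\notin D}\binom{a_p+r_p}{g_p-1}.
\]
Here $h$ denotes complete symmetric functions, and $\alpha(D)$ is the composition of $k$ whose parts start at the positions in $D\cup\{1\}$.
\end{cor}
\begin{proof}
The runs of north steps of $Q$ have lengths $\alpha(\Val(Q))$. The labelings of $[P,Q]$ form one orbit, whose stabilizer is the Young subgroup of this type. We then apply \eqref{eq:posx}.
\end{proof}

For $v=(NE)^3$ we obtain $h_{111}+7h_{21}+5h_3$, of dimension $32$, in agreement with \cite{BMCP}.

\begin{cor}\label{cor:poly}
The number $\Int(v)$ is a polynomial $I_k(a_1,\dots,a_k)$ of total degree $2k$, and
\[
I_k(a_1,a_2,\dots,a_k)=I_k(-a_1-3,\,-a_2-2,\,\dots,\,-a_k-2).
\]
\end{cor}
\begin{proof}
Every term of \eqref{eq:pos} has degree $\sum_pg_p=2k$ and a positive leading coefficient. For the symmetry, set $q=x_p=1$. By \eqref{eq:ind}, $f_J(j)$ is a polynomial in $j$ and the $a_l$. Equation \eqref{eq:rec} says that $f_J(j)=\varphi(a_p+j)$, where the polynomial $\varphi$ is defined by
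\[
\Phi(z)=\sum_{K\ge0}\varphi(K)z^K=\frac1{1-z}\sum_{r\ge0}\ \sum_{J_1,\dots,J_r}\ \prod_{l=1}^r\frac{F_{J_l}(z)}{1-z}.
\]
We use the standard fact that $\sum_{n\ge1}\psi(-n)z^n=-\Psi(1/z)$ whenever $\psi$ is a polynomial and $\Psi(z)=\sum_{n\ge0}\psi(n)z^n$.

Let a star denote the substitution $a_l\mapsto-a_l-2$ for all $l$. We claim that $f_J^*(j)=f_J(1-j)$. By induction, $F_{J_l}^*(z)=-zF_{J_l}(1/z)$, so the star acts on $F_{J_l}(z)/(1-z)$ by $z\mapsto1/z$. Hence $\Phi^*(z)=-z^{-1}\Phi(1/z)$, that is, $\varphi^*(K)=\varphi(-K-1)$. It follows that $f_J^*(j)=\varphi^*(j-a_p-2)=f_J(1-j)$, as claimed. For $J=\{1,\dots,k+1\}$ we get $I_k=\varphi(a_1+1)=\varphi^*(-a_1-2)$, which is the symmetry.
\end{proof}

\begin{rmk}
Summing our decomposition over all canopies recovers \eqref{eq:FPR}. Let $A(t)=\sum_v\Int(v)t^{|v|+1}$ and $y=z+\sum|\calP(E^ju)|\,z^jt^{|u|}$, the sum being over $j\ge1$ and words $u$ ending with $N$. Distinguishing the first letter of $u$ gives
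\[
y-z=\frac{ty}{1-y}+t\Bigl(\frac yz-1-A\Bigr).
\]
Following \cite{BMJ}, take the series $z=t+O(t^2)$ that cancels the derivative of this equation in $y$, so that $1=t/(1-y)^2+t/z$. It also cancels the derivative in $z$, so that $z^2=ty$. Writing $z=t(1+s)$, we find $t=s/(1+s)^3$ and $A=s-s^2$. Lagrange inversion then gives \eqref{eq:FPR}.
\end{rmk}

\section{Obstructions and determinants}

We now prove Theorem~\ref{thm:det}. Let $v$ have length $n$, and let $S,T$ be any two trees with word $EvN$, on the vertices $0,\dots,n+1$. An \emph{obstruction} is a pair $(i,j)$ with $1\le i<j\le n$ such that
\[
e_T(i)=j\qquad\text{and}\qquad i\text{ is the parent of }j+1\text{ in }S.
\]
The next criterion is close to the one by flawed pairs of Fang, Fusy and Nadeau \cite{FFN}, and to the compatibility condition of Lee, Li and Zelevinsky \cite{LLZ} used in \cite{BLM}. What matters here is that the two conditions concern the two trees separately, and that each of them factors over regions.

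\begin{lem}\label{lem:obs}
The obstructions of $(S,T)$ form a matching of $v$. It is empty if and only if $S\le T$.
\end{lem}
\begin{proof}
In an obstruction, $i$ is internal and $j$ is a leaf, so $(i,j)$ is an arc. The tree $T$ determines $j$ from $i$, and $S$ determines $i$ from $j$, so the endpoints are distinct. The arcs do not cross, because subtrees of $T$ are nested or disjoint.

An obstruction $(i,j)$ gives $e_S(i)\ge j+1>e_T(i)$, so $S\not\le T$. Conversely, suppose that $S\not\le T$. Take the largest $i$ with $e_S(i)>e_T(i)$, and set $j=e_T(i)$. Then $i\ge1$ and $j\le n$. The vertex $i$ is internal in $S$, hence in $T$, so $j>i$. In $S$, the vertex $j+1$ is a descendant of $i$, so its parent $i'$ lies in $[i,j]$. We have $e_S(i')\ge j+1>e_T(i')$, and the maximality of $i$ forces $i'=i$.
\end{proof}

\begin{lem}\label{lem:fac}
Let $M$ be a matching of $v$. Among the trees with word $EvN$:
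\begin{enumerate}
\item the number of $T$ with $e_T(i)=j$ for all $(i,j)\in M$ is $\prod_R\El(R^N)$;
\item the number of $S$ in which $i$ is the parent of $j+1$ for all $(i,j)\in M$ is $\prod_R\El(R^E)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|M|$, the empty case being Proposition~\ref{prop:iso}. Choose an arc $(i,j)\in M$ that covers no other arc.

If $e_T(i)=j$, then $[i,j]$ is a subtree with word $v_i\cdots v_j$. Contracting it to a leaf replaces this factor by $N$ in the word of $T$. The subtree and the contracted tree can be chosen independently.

If $i$ is the parent of $j+1$ in $S$, then $[i+1,j]$ is the union of the subtrees of the children of $i$ that precede $j+1$. Together with $i$, they form a tree with word $v_i\cdots v_j$. Deleting $[i+1,j]$ leaves $i$ internal, so it replaces this factor by $E$ in the word of $S$. The two trees can again be chosen independently: to go back, we insert the root subtrees of the first one in front of the children of $i$ in the second one.

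In both cases there are $\El(v_{i+1}\cdots v_{j-1})$ choices for the inner tree. The conditions for the other arcs become the same conditions on the smaller tree, and we apply the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:obs}, the sum of $(-1)^{|M|}$ over all sets $M$ of obstructions of $(S,T)$ is $1$ if $S\le T$, and $0$ otherwise. We sum over all pairs $(S,T)$ and exchange the summations. By Lemma~\ref{lem:fac}, a matching $M$ consists of obstructions for exactly $\prod_R\El(R^N)\El(R^E)$ pairs.
\end{proof}

\begin{rmk}
The same proof counts the intervals of the usual Tamari lattice with any two prescribed canopies. Let the lower tree have word $EvN$ and the upper tree $Ev'N$. There is no interval unless $v_i=E$ implies $v'_i=E$, which we assume. The formula of Theorem~\ref{thm:det} then holds with arcs common to $v$ and $v'$, where $R^E$ is read in $v$ and $R^N$ is read in $v'$.
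\end{rmk}

\section{Limits on simpler formulas}

\subsection{Transfer matrices}

Bounding the size of transfer matrices by a rank is a classical method, see for instance \cite{Nis}. To estimate the rank, we first realize $\Int$ by operators on binary words.

Let $(S,T)\in\calP(EvN)$. For a vertex $i\ge1$, we list its ancestors in $T$ from the top, omitting the root and $i$ itself. We write $1$ for those that are also its ancestors in $S$, and $0$ for the others. This gives a binary word $\sigma_i$, and $\sigma_1$ is the empty word $\varepsilon$. If $v_i=E$, then $\sigma_{i+1}=\sigma_i1$. If $v_i=N$, then $\sigma_{i+1}$ is obtained by changing some number of the last ones into zeros, and then deleting some number of final zeros. Conversely, such a sequence of words specifies the parent of each vertex in both trees, and so defines a unique pair $S\le T$.

We let the following operators act from the right on linear combinations of binary words:
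\begin{itemize}
\item $E$ appends $1$, and $Z$ appends $0$;
\item $C$ changes the last one into a zero, and gives the zero vector if there is no one;
\item $R$ removes a final zero, and gives the zero vector if the word does not end with a zero.
\end{itemize}
Let $N=(\sum_{i\ge0}C^i)(\sum_{j\ge0}R^j)$ and $D=N-\mathrm{Id}$, and let $\Sigma$ denote the sum of coefficients. We have shown that $\Int(v)=\Sigma(\varepsilon\cdot v)$.

\begin{lem}\label{lem:reach}
Every binary word of length at most $\ell$ is a linear combination of vectors $\varepsilon\cdot v$ with $|v|\le2\ell$.
\end{lem}
\begin{proof}
We have $\sigma\cdot E=\sigma1$. The vector $\sigma\cdot ED$ is $\sigma0$ plus a sum of shorter words and of words $\sigma'0$ of the same length with $\sigma'$ lexicographically smaller than $\sigma$. We conclude by induction on the length, then on the lexicographic order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(a)]
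Since $\Int(Nv)=\Int(v)=\Int(vE)$, we may index rows and columns by all paths of length at most $n$ without changing the rank. Let $X$ be the set of binary words with $b$ zeros and $b$ ones. For $\sigma\in X$, we read $\sigma$ from right to left and form a product $G_\sigma$, with a factor $D$ for each $0$ and a factor $(ED^2-\mathrm{Id})D^2$ for each $1$. This is a polynomial of degree at most $6b$ in $E$ and $N$. By Lemma~\ref{lem:reach}, it suffices to show that the matrix $\bigl(\Sigma(\sigma'\cdot G_\sigma)\bigr)_{\sigma',\sigma\in X}$ is invertible.

Define the \emph{mass} of a word as its length plus its number of ones. The operator $E$ raises the mass by $2$, and $D$ is $C+R$ plus terms that lower it by at least $2$. If $E$ has degree $2$ and $D$ has degree $-1$, then $G_\sigma$ is homogeneous of degree $-3b$, while words in $X$ have mass $3b$. As no word has negative mass, we may replace $D$ by $C+R$ when computing $\sigma'\cdot G_\sigma$. The relations
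\[
EC=Z,\qquad ER=0,\qquad ZC=CZ,\qquad ZR=\mathrm{Id}
\]
then turn the factor of a $0$ into $C+R$, and the factor of a $1$ into $(C+C^2Z)(C+R)$.

We expand the product and move each $Z$ to the right. Either it cancels a later $R$, or it reaches the end, and in the latter case the monomial vanishes on $X$ by the mass argument. On $X$, the operator $G_\sigma$ thus acts as a sum, with non-negative coefficients, of monomials $\pi$ having $b$ letters $C$ and $2b$ letters $R$.

Let $\kappa_i(\pi)$ be the number of letters $C$ before the $i$-th letter $R$ in $\pi$. Let $o_i(\sigma)$ be the number of ones among the last $i$ letters of $\sigma$. Each letter of $\sigma$ contributes at most one $R$, and each $1$ contributes at least one $C$ before its $R$. Hence $\kappa_i(\pi)\ge o_i(\sigma)$ for all $i$. Equality holds throughout for the monomial obtained by choosing $R$ for each $0$ and $CR$ for each $1$.

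The $i$-th letter $R$ needs the $i$-th letter from the right to be a zero when it acts. Therefore $\sigma'\cdot\pi$ equals $\varepsilon$ if $o_i(\sigma')\le\kappa_i(\pi)$ for all $i$, and vanishes otherwise. We order $X$ by $\sigma'\preceq\sigma$ if $o_i(\sigma')\le o_i(\sigma)$ for all $i$. The set of $\sigma'$ with $\sigma'\cdot\pi=\varepsilon$ contains $\sigma$, and it is closed under pointwise maximum of the sequences $o$. It is thus the principal ideal of some $\sigma''\succeq\sigma$, and $\sigma''=\sigma$ for the monomial singled out above. Our matrix is then the zeta matrix of $(X,\preceq)$ times a triangular matrix with positive diagonal, so it is invertible.
\end{proof}

\subsection{Context-free grammars}

Recall from \cite[Chapter~6]{Sta} that a series in non-commuting variables is \emph{algebraic} if, after removing its constant term, it is a component of the solution of a finite proper system $X_i=p_i(N,E,X_1,\dots,X_d)$. Here the $X_i$ have no constant term, and no polynomial $p_i$ contains a constant or a monomial consisting of a single $X_j$.

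\begin{proof}[Proof of Theorem~\ref{thm:neg}(b)]
Consider such a system. Let $U_i(x)$, $V_i(y)$ and $W_i(x,y)$ be the generating functions of the coefficients in $X_i$ of the words $E^a$, $N^b$ and $E^aN^b$ respectively, for $a,b\ge1$. Setting $N=0$ shows that the $U_i$ are algebraic over $\mathbb C(x)$, and likewise the $V_i$ are algebraic over $\mathbb C(y)$.

In a factorization of $E^aN^b$, at most one factor contains both letters. The vector $W$ therefore satisfies a linear system $W=W^0+\Lambda W$ with entries in $\mathbb C[x,y,U,V]$, and $\Lambda$ vanishes at the origin because the system is proper. Hence every $W_i$ lies in the field $\mathbb K=\mathbb C(x,y,U,V)$.

The lattice $\Tam(E^aN^b)$ is the set of all paths in a rectangle, ordered by inclusion. Its intervals are pairs of non-crossing paths, which are counted by Narayana numbers:
\[
\sum_{a,b\ge0}\Int(E^aN^b)\,x^ay^b=\frac{1-x-y-\sqrt\Delta}{2xy},\qquad\Delta=(1-x-y)^2-4xy.
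\]
If $\sum_v\Int(v)\,v$ were algebraic, then $\sqrt\Delta$ would lie in such a field $\mathbb K$. But $\mathbb K$ is generated by a finite extension of $\mathbb C(x)$ and a finite extension of $\mathbb C(y)$, so over the affine plane it ramifies only along vertical and horizontal lines. The function $\sqrt\Delta$ ramifies along the irreducible conic $\Delta=0$, a contradiction.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:pos} and~\ref{thm:det} give every term of \eqref{eq:FPR}, but both are sums with exponentially many terms in general. Theorem~\ref{thm:neg} excludes two natural kinds of simpler formulas. It does not exclude determinants of an unrestricted form. Nor is it a statement about computational hardness, since recursions such as \eqref{eq:rec} compute $\Int(v)$ in polynomial time.

Several questions remain. We do not know how to read the product formula for the $m$-Tamari lattice directly from \eqref{eq:pos}, without returning to a functional equation. The sum \eqref{eq:pos} is indexed by non-separable cubic maps, while \eqref{eq:FPR} counts all non-separable maps, and a direct link between the two families would be of interest. Finally, the symmetry of Corollary~\ref{cor:poly} resembles Ehrhart reciprocity for Gorenstein polytopes, and we would like to have a geometric explanation for it.

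\end{document}
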